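# Activated escape near bifurcations of noisy maps: Uniform rate formula and splitting of the activation barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise-induced escape is studied in analytic one-dimensional maps close to a transcritical, tangent, or pitchfork bifurcation. The escape rate is obtained with its prefactor, uniformly over all noise amplitudes that are small compared with the barrier. The known power law of the barrier receives a universal correction, and the barrier splits by an exponentially small amount whose asymptotic form is derived. For generic maps, a Bessel function describes the crossover from the Kramers prefactor to a prefactor proportional to the square root of the noise amplitude. For every polynomial map, the splitting is proved to be nonzero, so that the prefactor has no positive weak-noise limit.

## I. Introduction

Strongly dissipative systems that are observed once per cycle are often described by one-dimensional maps. Noise gives their attractors a finite lifetime, which follows an Arrhenius law. For a one-dimensional Langevin equation, both the barrier and the prefactor of this law are given by Kramers' formula [1]. For a map, the barrier is the action of a heteroclinic orbit of an associated symplectic map, which is usually not integrable.

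Near a bifurcation the dynamics is slow, and it is natural to replace the map by a flow. In this way, Demaeyer and Gaspard [2] obtained an approximate barrier $W^{\rm c}$. It scales with the exponents $3$, $3/2$, and $2$ at the transcritical, tangent, and pitchfork bifurcations, the second being due to Beale [3]. Other continuous approximations of noisy maps are discussed in Refs. [4,5]. However, any error in the barrier is divided by the noise amplitude $\varepsilon$ and then exponentiated. The continuous-time and weak-noise limits therefore need not commute.

The prefactor has been studied for a fixed map. Reimann and Talkner [6] derived a weak-noise rate whose prefactor depends on $\varepsilon$. Demaeyer and Gaspard [7] later obtained a constant prefactor from a trace formula, treating the actions $W_0<W_1$ of two heteroclinic orbits as equal. These are formal asymptotic calculations. To our knowledge, no rate formula has been established uniformly up to the bifurcation, and the splitting $\Delta W=W_1-W_0$ has not been determined there.

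The purpose of this paper is to solve both problems. Let $e^{-\lambda}$ be the multiplier of the attractor, $\Omega$ the Kramers prefactor, and $I_0$ the modified Bessel function. For generic analytic maps, we prove that the escape rate is

$$\gamma=\Omega\,\exp\Big(-\frac{W_0+W_1}{2\varepsilon}\Big)\,I_0\Big(\frac{\Delta W}{2\varepsilon}\Big)\,[1+o(1)]\tag{1}$$

as $\lambda\to0$ and $\varepsilon/W^{\rm c}\to0$, *with no relation imposed between the two limits*. Moreover,

$$W_0=W^{\rm c}\,[1-c_*\lambda^2+O(\lambda^3)],\qquad \Delta W=[\,4|\Theta|+o(1)\,]\,e^{-2\pi^2/\lambda}.\tag{2}$$

Here $c_*=1/30$ at transcritical and tangent bifurcations, and $c_*=1/48$ at pitchfork bifurcations. The Stokes constant $\Theta$ depends only on the map at the bifurcation, and "generic" means $\Theta\neq0$. Equation (2) and a more general rate formula, Eq. (35), hold without this condition.

Several ideas come from other problems. Phase averages of Arrhenius factors, Bessel crossovers, and $\sqrt\varepsilon$ prefactors are known for periodically driven diffusions [8]. Exponentially small splitting in area-preserving maps goes back to Lazutkin and to Fontich and Simó, and has been analyzed at saddle-center bifurcations [9]. Our treatment of it is modeled on Glutsyuk's confluence of fixed points [10]. The argument for polynomials is in the spirit of Ushiki's theorem [11], and the rate calculation uses Siegmund duality [12].

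Section II defines the problem. Section III constructs the invariant manifolds, and Sec. IV evaluates their splitting. The rate is calculated in Sec. V. The results are applied to specific maps in Sec. VI, and Sec. VII concludes.

## II. Noisy maps near a bifurcation

### A. The three bifurcations

We consider the process

$$x_{n+1}=f(x_n)+\xi_n,\tag{3}$$

where the $\xi_n$ are independent centered Gaussian variables of variance $\varepsilon$, and

$$f(x)=x+g(x),\qquad g(x)=x\,(a^k-x^k)\,u(x,a).\tag{4}$$

The function $u$ is real analytic near the origin, with $u(0,0)=1$. For small $a>0$, the attractor is $x=a$ and the top of the barrier is $x=0$. The map with $a=0$ is called the *critical map*.

The case $k=1$ covers nondegenerate transcritical and tangent bifurcations. Indeed, their fixed points are analytic in the control parameter $\Delta\mu$ or in $\sqrt{\Delta\mu}$, and an affine change of $x$ leads to Eq. (4). The case $k=2$, with $u$ even in $x$, is the supercritical pitchfork bifurcation of an odd map. We write $h=a^k$ and

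$$\lambda=-\ln f'(a)\simeq kh,\qquad W^{\rm c}=2\int_0^a g\,dx\simeq\frac{k\,a^{k+2}}{k+2},\qquad \Omega=\frac{\sqrt{g'(0)\,|g'(a)|}}{2\pi}\simeq\frac{h\sqrt k}{2\pi}.\tag{5}$$

### B. Mean escape time and escape rate

The trajectory starts at $x_0=a$. Let $N$ be its first exit time from the interval $(-a/10,\,2a)$. We shall see that it leaves through the left end, beyond the barrier, with probability tending to one. We define the rate by the mean escape time: $T=\langle N\rangle$ and $\gamma=1/T$.

The activated regime near the bifurcation is

$$a\to0,\qquad\theta\equiv\varepsilon/a^{k+2}\to0.\tag{6}$$

A quantity is $o(1)$ if it is arbitrarily small once both $a$ and $\theta$ are small enough. Positive constants $C,c$ are independent of $a$ and $\varepsilon$, and $\asymp$ denotes equality up to such constant factors.

## III. The symplectic map and its invariant manifolds

### A. Symplectic map

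The extremals of the action $\frac12\sum_n[x_{n+1}-f(x_n)]^2$ are the orbits of [2]

$$\phi(x,p)=\Big(f(x)+\frac p{f'(x)},\ \frac p{f'(x)}\Big),\tag{7}$$

which is invertible near the origin. A graph $p=P(x)$ is invariant if $P\circ\varphi=P/f'$, where $\varphi=f+P/f'$ is the dynamics on the graph.

Let $P,\tilde P$ be two invariant graphs, with $D=P-\tilde P$, $y=\varphi(x)$, and $\tilde y=\tilde\varphi(x)$. Then $y-\tilde y=P(y)-\tilde P(\tilde y)=D(x)/f'(x)$. Hence

$$D(y)=\frac{1-\tilde P[y,\tilde y]}{f'(x)}\,D(x),\tag{8}$$

where the brackets denote a divided difference.

### B. Complex domains

Fix $\pi/2<\alpha<\pi$, a large $K$, and then a small $r$. For $0\le h\le r$, define

$$\mathcal D=\{z\ne0:\ |\arg z|<\alpha,\ |z-h|<K|z|,\ L(z)<r\},\qquad L(z)=\frac{|z-h|}{1+\cos\arg z}.\tag{9}$$

In this domain, $L\asymp|z-h|$ and $|z|\asymp L+h$. We claim that every step

$$z_1=z-kz(z-h)(1+\delta)\tag{10}$$

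with sufficiently small $|\delta|$ maps $\mathcal D$ into itself, and that

$$L(z_1)\le(1-|z|/2)\,L(z).\tag{11}$$

To see this, put $\zeta=1/z$. The step becomes $\zeta_1=\zeta+k(1-h\zeta)(1+\delta')$ with $\delta'=\delta+O(r)$. Thus $1-h\zeta$ is multiplied by $1-kh(1+\delta')$, which preserves the second condition in Eq. (9). Also $\zeta_1=(1-kh)\zeta+k+O(\delta')$, which preserves the first.

Finally, $L=|1-h\zeta|/\ell$ with $\ell=|\zeta|+{\rm Re}\,\zeta$. The function $\ell$ is homogeneous of degree one, and $\partial\ln\ell/\partial\,{\rm Re}\,\zeta=|z|$. The factors $1-kh$ therefore cancel, and $L$ is multiplied by $1-k|z|[1+O(|\delta|+r)]$. This proves the claim.

Let $\mathcal D^{\rm u}$ be the set of $x$ with $|\arg x|<\pi/k$ and $z=x^k\in\mathcal D$. Let $\mathcal D^{\rm s}$ be the set of $x$ with $z=h-x^k\in\mathcal D$. With $\rho=|x|+a$, we have $\rho^k\asymp|z|$ and $g^{(j)}=O(\rho^{k+1-j})$ in both sets. Moreover, $|g|\asymp\rho L$ in $\mathcal D^{\rm u}$ and $|g|\asymp\rho^kL^{1/k}$ in $\mathcal D^{\rm s}$.

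The steps $x\mapsto x+g\,[1+O(\rho^k)]$ in $\mathcal D^{\rm u}$ and $x\mapsto x-g\,[1+O(\rho^k)]$ in $\mathcal D^{\rm s}$ both have the form (10). Along any sequence of such steps, Eq. (11) gives

$$\rho_n\le C\rho_0,\qquad L_n\le C/n,\qquad\sum_{n\ge0}\rho_n^kL_n^\beta\le C_\beta L_0^\beta\quad(\beta>0),\tag{12}$$

the last bound by telescoping.

If $\alpha,K,r$ are slightly decreased, each point of the smaller domain is the center of a disk of radius $c\rho$ in the larger one. We shrink the domains in this way whenever Cauchy's estimates are used.

### C. Stable and unstable manifolds

We now construct holomorphic invariant graphs over $\mathcal D^{\rm u}$ and $\mathcal D^{\rm s}$ such that

$$P^{\rm u,s}=-2g-gg'-\tfrac16g^2g''+O(|g|\rho^{3k}).\tag{13}$$

Write $p=-g(2+g'+w)$. In the coordinates $(x,w)$, the map (7) reads exactly

$$x_1=x-\frac{g\,(1+w)}{f'},\qquad 2+g'(x_1)+w_1=\frac{2+g'+w}{1-wg'+(1+w)^2\,g\,g[x,x,x_1]/f'},\tag{14}$$

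where functions without arguments are evaluated at $x$. For $w=O(\rho^{2k})$, expansion gives

$$w_1=(1+2g')w-\tfrac12gg'g''-\tfrac16g^2g'''+O(\rho^{4k}).$$

The variable $\omega=w-gg''/6$ thus obeys $\omega_1=(1+2g')\omega+O(\rho^{4k})$. Since $g(x_1)=g\,[1-g'+O(\rho^{2k})]$, the function $H=g^2\omega$ is almost conserved:

$$H\circ\phi^{\pm1}-H=O(|g|^2\rho^{4k})\qquad\text{for }|\omega|\le\rho^{2k}.\tag{15}$$

For the lower sign, note that the preimage has $w=O(\rho^k)$ by Eq. (7), and therefore $w=O(\rho^{2k})$ by Eq. (14).

Consider the holomorphic functions $\omega(x)$ on $\mathcal D^{\rm s}$ with $|\omega|\le\rho^{2k}$ and $\omega(\bar x)=\overline{\omega(x)}$. They form a convex set that is compact for locally uniform convergence. Applying $\phi$ to the graph of such a function defines a step $x\mapsto x_1$ and an increment $\Delta H(x)$. Iterating the step, we set

$$\tilde\omega(x)=-g(x)^{-2}\sum_{n\ge0}\Delta H(x_n).$$

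By Eqs. (12) and (15), $|\tilde\omega|\le C\rho^{3k}\le\rho^{2k}$, and the series converges uniformly in $\omega$. Hence $\omega\mapsto\tilde\omega$ is a continuous self-map, which has a fixed point by the Schauder–Tychonoff theorem.

At the fixed point, $H$ takes the same value at $\phi(x,P(x))$ and at $(x_1,P(x_1))$. Since $H$ is affine in $p$ with slope $-g$, the graph is invariant. The same construction with $\phi^{-1}$ applies in $\mathcal D^{\rm u}$, which proves Eq. (13). For $a>0$, these graphs are the local unstable manifold of $(a,0)$ and the local stable manifold of $(0,0)$.

For $a=0$, they are the only holomorphic invariant graphs with $P=-2g\,[1+O(\rho^k)]$. Indeed, if $D$ is the difference of two such graphs, Eq. (8) shows that $gD$ changes by a factor $1+O(\rho_n^{2k})=1+O(n^{-2})$ at the $n$th step. As $gD$ tends to zero along the orbit, it vanishes identically. By Montel's theorem, $P^{\rm u}$ and $P^{\rm s}$ therefore converge locally uniformly to the graphs of the critical map as $a\to0$.

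### D. Heteroclinic orbits and their actions

Define

$$\Phi^{\rm u}(x)=\int_a^xP^{\rm u},\qquad\Phi^{\rm s}(x)=\int_0^xP^{\rm s},\qquad S=\Phi^{\rm u}-\Phi^{\rm s},\qquad D=S'.$$

Each $\Phi$ satisfies the Hamilton–Jacobi equation

$$\Phi(y)-\Phi(x)=\tfrac12[y-f(x)]^2\qquad\text{at }y=\varphi(x),\tag{16}$$

because both sides have the same derivative and vanish at the fixed point. The zeros of $D$ are points of the primary heteroclinic orbits. Summing Eq. (16) shows that the value of $S$ at a zero is the action of the orbit.

Let $x\in J=[a/5,4a/5]$. The function $y\mapsto\Phi(y)-\frac12[y-f(x)]^2$ is strictly concave, with its maximum at $\varphi(x)$. Consequently,

$$S(\varphi^{\rm s}(x))\le S(x)\le S(\varphi^{\rm u}(x)),\tag{17}$$

with strict inequalities unless $D(x)=0$.

If $D(x)\neq0$, then $S$ is smaller at both $\varphi^{\rm s}(x)<x$ and $(\varphi^{\rm u})^{-1}(x)>x$, and one of these points lies in $J$. The minimum of $S$ on $J$ is thus attained on a heteroclinic orbit, and so is the maximum by the same argument. We denote these two actions by $W_0$ and $W_1$.

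Inserting Eq. (13) and integrating by parts, we find

$$W_0=\int_0^ag\,\big(2-\tfrac13g'^2\big)\,dx+O(W^{\rm c}\lambda^3).\tag{18}$$

On $[0,a]$, the function $u$ is constant up to a factor $1+O(\lambda)$. For constant $u$, the average of $g'^2$ with weight $g$ is $\lambda^2/5$ if $k=1$ and $\lambda^2/8$ if $k=2$. This gives the first part of Eq. (2).

## IV. Splitting of the barrier at bifurcation

### A. Time along the unstable manifold

The backward dynamics on the unstable manifold has the form $\psi=(\varphi^{\rm u})^{-1}=x+g\sigma$ with $\sigma=1+O(\rho^k)$. Therefore

$$\frac{g\circ\psi}{g\,\psi'}=\frac{1+g'\sigma+O(|g|\rho^{k-1})}{1+g'\sigma+g\sigma'}=1+O(\rho^kL).$$

By Eq. (12), the limit

$$V=-\frac{\lambda}{|g'(a)|}\lim_{n\to\infty}\frac{g\circ\psi^n}{(\psi^n)'}=-g\,[1+O(\rho^k)]\tag{19}$$

exists uniformly in $a$. The constant $\lambda/|g'(a)|$ is read as $1$ at $a=0$.

This vector field satisfies $V\circ\psi=\psi'V$. The integral $\int_{\psi(x)}^xdy/V(y)$ is thus constant, and it equals $1$, as is seen by letting $x\to a$. Hence $\varphi^{\rm u}$ is the time-one map of $V$.

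Fix $x_*>0$, independent of $a$, with $x_*^k\ll r$. Let $x(t)$ solve $\dot x=V(x)$ with $x(0)=x_*$. To follow it in complex time, write $x^k=h/(1-e^{kh\tau})$, or $x^k=-1/(k\tau)$ if $a=0$. As long as $x\in\mathcal D^{\rm u}$, Eq. (19) gives

$$\tau=\tau(0)+t+O(r^{1/k}|t|),\qquad \tau(0)\simeq-1/(kx_*^k).$$

For $|kh\tau|\le4$, we have $|x^k|\asymp1/|\tau|$, and a small relative change of $\tau$ produces a small relative change of $x^k$. The half-plane ${\rm Re}\,\tau\le0$ corresponds to ${\rm Re}\,x^k\ge h/2$. It follows that the solution stays in $\mathcal D^{\rm u}$ for $|{\rm Re}\,t|\le4$ and $0\le{\rm Im}\,t\le\pi/\lambda+1$.

If also ${\rm Im}\,t\ge R$, with $R$ a large constant, then $x^k$ is at small relative distance from the line ${\rm Re}\,x^k=h/2$. This line is symmetric under $x^k\mapsto h-x^k$, so that $x(t)$ also belongs to $\mathcal D^{\rm s}$.

Since $V'(a)=\lambda$, the solution is a real power series in $e^{\lambda t}$ for large negative ${\rm Re}\,t$. It is therefore real on the line ${\rm Im}\,t=\pi/\lambda$, where it runs through $J$. By reflection in this line, $x(t)$ lies in $\mathcal D^{\rm u}\cap\mathcal D^{\rm s}$ throughout the rectangle

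$$|{\rm Re}\,t|\le4,\qquad d(t)\equiv\min({\rm Im}\,t,\ 2\pi/\lambda-{\rm Im}\,t)\ge R,$$

and $\rho^k\asymp1/d$ there. For $a=0$, the rectangle is a half-strip.

We define the *phase-dependent barrier* as

$$\Sigma(s)=S\big(x(s_0+s+i\pi/\lambda)\big),\tag{20}$$

with $s_0\in[0,1)$ chosen so that $\Sigma(0)=\Sigma(1)=W_0$. Its range on $[0,1]$ is $[W_0,W_1]$.

### B. The Stokes constant

Let $E(t)=dS(x(t))/dt=DV$, which is $O(d^{-5})$ by Eq. (13). We combine Eq. (8) with $\psi'(y)=[1-P^{\rm u}{}'(y)]/f'(x)$, where $y=\varphi^{\rm u}(x)$ and $\tilde y=\varphi^{\rm s}(x)$. This gives

$$E(t+1)=[1+\kappa(t)]\,E(t),\qquad 1+\kappa=\frac{1-P^{\rm s}[y,\tilde y]}{1-P^{\rm u}{}'(y)}.\tag{21}$$

Because $D=O(\rho^{4k+1})$, Cauchy's estimates give $\kappa=O(\rho^{4k})=O(d^{-4})$.

To remove the factor $1+\kappa$, put $t_c=\frac12+i\pi/\lambda$ and define, for $0<{\rm Re}\,t<1$,

$$\ln M(t)=\frac1{2i}\int_{iR}^{2\pi i/\lambda-iR}\ln[1+\kappa(t')]\,\big[\cot\pi(t'-t)-\cot\pi(t'-t_c)\big]\,dt'.\tag{22}$$

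By the Plemelj formula, $M$ continues analytically with $M(t+1)=[1+\kappa(t)]M(t)$. The bound on $\kappa$ is integrable, and the kernel decays exponentially outside the interval between ${\rm Im}\,t$ and $\pi/\lambda$. Hence:

- $\ln M$ is uniformly bounded for $d\ge R+1$.
- $M$ is real on the line ${\rm Im}\,t=\pi/\lambda$, and $M=1+O(\lambda^4)$ within unit distance of it.
- As $a\to0$, $M$ converges locally uniformly, by dominated convergence. The limit tends to $1$ as ${\rm Im}\,t\to\infty$.

The function $E/M$ is exactly periodic. We calculate its Fourier coefficients $e_j(a)$ on the fixed line ${\rm Im}\,t=R+1$. This shows that $|e_j(a)|\le C^j$ for $j\ge1$, and that $e_j(a)\to e_j(0)$. On the line where $E/M$ is real, we obtain

$$\Sigma'(s)=[1+O(\lambda^4)]\Big[e_0+2\,{\rm Re}\sum_{j\ge1}e_j\,q^j\,e^{2\pi ij(s+s_0)}\Big],\qquad q=e^{-2\pi^2/\lambda}.\tag{23}$$

This relation may be differentiated in $s$. Since $\int_0^1\Sigma'ds=0$, the constant term is $e_0=O(\lambda^4)\max|\Sigma'|$.

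For the critical map, $E/M\to0$ as ${\rm Im}\,t\to\infty$, so that $e_j(0)=0$ for $j\le0$. We define

$$\Theta=\frac{e_1(0)}{2\pi i}=\lim_{{\rm Im}\,t\to\infty}e^{-2\pi it}\,S(x(t))\Big|_{a=0}.\tag{24}$$

Changing $x_*$ shifts $t$ by a real constant, so $|\Theta|$ depends only on the critical map. Integration of Eq. (23) yields

$$\Delta W=[\,4|\Theta|+o(1)\,]\,e^{-2\pi^2/\lambda},\tag{25}$$

which completes Eq. (2).

If $\Theta\neq0$, the function $\Sigma'/q$ is $C^1$-close to a nonzero sinusoid and vanishes at $s=0$ and $s=1$. There are then exactly two primary heteroclinic orbits, and uniformly on $[0,1]$,

$$\Sigma(s)-W_0=\Delta W\,\sin^2(\pi s)\,[1+o(1)].\tag{26}$$

More generally, suppose that $e_m(0)\neq0$ for some $m$. The first $m$ harmonics of Eq. (23) then have total size at least $cq^m$, while the remaining ones are $O(q^{m+1})$. All norms on trigonometric polynomials of degree at most $m$ are equivalent, so

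$$c\,e^{-2\pi^2m/\lambda}\le\Delta W\le C\,e^{-2\pi^2/\lambda}.\tag{27}$$

Furthermore, every sequence $a\to0$ has a subsequence along which $(\Sigma-W_0)/\Delta W$ converges uniformly to a nonconstant trigonometric polynomial.

### C. Generic maps

Consider the critical maps of the form (4) that are holomorphic and bounded in a given disk, with the supremum norm. We show that *$\Theta\neq0$ on an open and dense subset*.

The uniqueness and compactness argument of Sec. III C shows that $\Theta$ is continuous, which gives openness. If the map depends holomorphically on a parameter $\nu$, we may include $\nu$ among the variables of the fixed-point construction. Thus $\Theta$ is analytic along line segments, and density follows from a single example with $\Theta\neq0$.

We first construct an integrable map. Put $t=-1/(ky^k)$ and define

$$\Phi(t)=\frac{2y^{k+2}}{k+2},\qquad\tfrac12p(t)^2=\Phi(t)-\Phi(t-1),\qquad\dot x=\frac{\dot\Phi}p,\qquad f(x(t))=x(t+1)-p(t+1).$$

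These relations give convergent series $p=2y^{k+1}+\cdots$, $x=y+\cdots$, and $f(x)=x-x^{k+1}+\cdots$, with relative corrections in powers of $y^k$.

Differentiating the second relation at $t+1$ gives $p(t)=f'(x(t))\,p(t+1)$. The curve $(x(t),p(t))$ is therefore invariant under $\phi$. By uniqueness, it coincides with both manifolds, so $S=0$.

Now replace $f$ by $f+\nu\tilde g$, where $\tilde g(x(t))=t^{-6}/p(t+1)$. The function $\tilde g$ is analytic, of order $x^{5k-1}$, and odd if $k=2$. Equation (16) is stationary with respect to the image point. At $\nu=0$, the derivative $\partial_\nu\Phi$ thus changes by $-t^{-6}$ between $t$ and $t+1$. Summing backward for $\Phi^{\rm u}$ and forward for $\Phi^{\rm s}$, we get

$$\partial_\nu S=-\sum_{n\in\mathbb Z}(t+n)^{-6}=\frac{(2\pi)^6}{120}\sum_{j\ge1}j^5e^{2\pi ijt}.$$

Hence $\Theta\neq0$ for small $\nu\neq0$. By continuity, this map can be replaced by a Taylor polynomial of high degree, which is defined in any disk.

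### D. Polynomial maps

We next show that *Eq. (27) holds for some finite $m$ whenever the critical map is a polynomial*.

Suppose, on the contrary, that all $e_j(0)$ vanish. Then $P^{\rm u}=P^{\rm s}$ in the sector that contains $x(t)$, and also in its complex conjugate. Using the symmetry $(x,p)\mapsto(-x,-p)$ if $k=2$, the graphs glue into a bounded holomorphic function on a punctured disk. We thus have an analytic invariant curve $p=2x^{k+1}+\cdots$ through the origin, with dynamics $\varphi(x)=x+x^{k+1}+\cdots$.

Let $\mathcal X$ be the Riemann surface of its complete analytic continuation, including poles and algebraic branch points [13]. The points of $\mathcal X$ are germs of curves, and $x,p$ are meromorphic functions on it. We call the initial germ $o$. Since $\phi$ is rational, it induces a holomorphic map $\varphi:\mathcal X\to\mathcal X$, with

$$f(x)=(x-p)\circ\varphi,\qquad p=f'(x)\,(p\circ\varphi).$$

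Because $f$ is a polynomial, these identities have three consequences:

1. Each point has at most $\deg f$ preimages.
2. If $x$ and $p$ are finite at a point, they are finite at its preimages.
3. If in addition $p$ vanishes at that point, it vanishes at the preimages.

The map $\varphi$ fixes $o$ with derivative one, and is not the identity. This is impossible on a hyperbolic surface, by Schwarz's lemma, and on a torus, where holomorphic maps are affine. By uniformization, $\mathcal X$ is a sphere with at most two punctures. By property 1 and Picard's theorem, $\varphi$ is rational.

Suppose that $\deg\varphi\ge2$. A parabolic fixed point belongs to the Julia set, its iterated preimages are dense in that set, and that set has no isolated points [14]. The iterated preimages of $o$ therefore accumulate at $o$. Property 3 then gives $p\equiv0$, which is false.

Suppose that $\deg\varphi=1$. In a suitable coordinate, $\varphi$ is the translation $t\mapsto t+1$ and $o=\infty$. The punctures form a finite backward-invariant set, so there are none. By property 2, the rational functions $x$ and $p$ cannot have a rightmost pole. They are thus constant, which is again false. This proves the assertion.

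## V. Uniform calculation of the escape rate

### A. Test functions

In the variable $X=x/a$, the map becomes $f(X)=X+hb(X)$, where $b\to X(1-X^k)$ with all derivatives. The noise has variance $h\theta$, and $N$ is the exit time from $(-0.1,2)$. We cut $b$ off smoothly outside $[-2,3]$. This leaves $N$ unchanged and makes $f$ an increasing diffeomorphism of $\mathbb R$.

Let $A^{\rm u,s}(X)=\Phi^{\rm u,s}(aX)/a^{k+2}$. We take $K$ large enough for these functions to be defined near all the fixed intervals used below. By Eq. (13), their derivatives are $-2b\,[1+O(h)]$, and

$$A^{\rm s}\to-U,\qquad A^{\rm u}\to U_1-U,\qquad U(X)=X^2-\frac{2X^{k+2}}{k+2},\qquad U_1=U(1)\le\tfrac12.$$

With $\xi$ a standard Gaussian variable, the transition operator and its Siegmund dual are

$$Qv(X)=\big\langle v\big(f(X)+\sqrt{h\theta}\,\xi\big)\big\rangle,\qquad\hat Qv(X)=\big\langle v\big(f^{-1}(X-\sqrt{h\theta}\,\xi)\big)\big\rangle.$$

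Let $(\mathcal Q,A,X_\circ)$ stand for either $(Q,A^{\rm s},0)$ or $(\hat Q,-A^{\rm u},1)$. Let $I$ be a fixed compact interval around $X_\circ$, contained in $(-1,1)$ or $(0,3)$, respectively. Suppose that $v'=\chi e^{A/\theta}$, where $\chi$ is a fixed smooth function supported in the interior of $I$. We claim that

$$\mathcal Qv-v=\frac{h\theta}2\,e^{A/\theta}\,[\chi'+O(h)]\,\mathbf 1_I+O(e^{-c/(h\theta)}).\tag{28}$$

Outside $I$ and at its ends, this is a Gaussian tail bound, because $v$ is locally constant there. Inside $I$,

$$(\mathcal Qv)'(X)=\frac{B}{\sqrt{2\pi h\theta}}\int\chi(Y)\,e^{\Lambda(Y)/\theta}\,dY.$$

In the first case, $B=f'(X)$ and $\Lambda=A(Y)-[Y-f(X)]^2/(2h)$. In the second, $B=1$ and $\Lambda=A(Y)-[X-f(Y)]^2/(2h)$. In both cases $\Lambda''=-1/h+O(1)$, and the higher derivatives are bounded. By Eq. (16), the maximum of $\Lambda$ is *exactly* $A(X)$. It is attained at $Y_*=\varphi^{\rm s}(X)$ or $Y_*=\psi(X)$.

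Put $Y=Y_*+\sqrt{h\theta}\,\xi$. The non-Gaussian part of the exponent is a cubic term of order $h^{3/2}\theta^{1/2}\xi^3$ plus $O(h^2\theta\xi^4)$, and it is bounded by $Ch\xi^2$. Since odd moments vanish, Taylor expansion gives

$$(\mathcal Qv)'(X)=\frac{B\,e^{A(X)/\theta}}{\sqrt{-h\Lambda''(Y_*)}}\Big[\chi(Y_*)+\frac{h\theta}2\chi''(Y_*)+O(h^2\theta)\Big].$$

By Eq. (13), $Y_*=X+\frac h2A'(X)+O(h^2|X-X_\circ|)$, and $B/\sqrt{-h\Lambda''}=1+O(h^2)$ in the $C^1$ norm. This last factor equals $1$ at $X_\circ$, where the manifold has the exact slope $1-f'^2$ of the linearized map. Therefore

$$(\mathcal Qv-v)'=\Big(\frac{h\theta}2e^{A/\theta}\chi'\Big)'+O\big(h^2(|X-X_\circ|+\theta)\big)\,e^{A/\theta}.$$

We integrate from the end of $I$ that lies on the same side of $X_\circ$ as $X$. The function $A$ increases along the way, with $|A'|\ge c|X-X_\circ|$. The error thus integrates to $O(h^2\theta)e^{A(X)/\theta}$, which proves Eq. (28).

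### B. The flux over the barrier

The occupation measure $G(\cdot)=\sum_{n\ge0}{\rm Prob}(X_n\in\cdot\,,\,n<N)$ has total mass $T$. It satisfies Dynkin's identity

$$\langle v(X_N)\rangle-v(1)=\int(Qv-v)\,dG.\tag{29}$$

We first control the right end with $v=\exp[2(X-1)_+^2/(3\theta)]$. Before exit, $(f(X)-1)_+\le(1-0.9h)(X-1)_+$. A Gaussian integration gives $Qv\le e^hv^{1-h/3}$, and hence $Qv-v\le Ch-hv/2$. If $p_{\rm R}$ is the probability of leaving to the right, Eq. (29) implies

$$p_{\rm R}\le C(1+hT)\,e^{-2/(3\theta)},\qquad G(X>1.1)\le C(T+1/h)\,e^{-c/\theta}.\tag{30}$$

Next, fix $0<c_1<c_2<1$ and $I=[-1/2,c_2]$. Set

$$Z=\sqrt{\pi\theta},\qquad v(X)=\frac1Z\int_X^\infty\chi\,e^{A^{\rm s}/\theta}dY,\qquad d\mathcal G=\frac{h\theta}{2Z}\,e^{A^{\rm s}/\theta}\,dG.$$

By Laplace's method, $v=\chi(0)+o(1)$ for $X\le-0.1$. Equations (28) and (29) give

$$\int_{X\le c_2}[-\chi'+O(h)]\,d\mathcal G=\chi(0)(1-p_{\rm R})+o(1)+O(Te^{-c/(h\theta)}).$$

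We use this identity twice. First, take $\chi$ nonincreasing on $[-0.1,c_2]$, with $-\chi'\ge1$ on $[-0.1,c_1]$. Then

$$\mathcal G(X\le c_1)\le C+Ch\,\mathcal G([c_1,c_2])+CTe^{-c/(h\theta)}.\tag{31}$$

Second, take $\chi=1$ on $[-0.1,c_1]$ and bound the error on this interval by Eq. (31). Then

$$\int_{c_1}^{c_2}[-\chi'+O(h)]\,d\mathcal G=1-p_{\rm R}+o(1)+O(Te^{-c/(h\theta)}).\tag{32}$$

For $c_1=0.99$, we have $\mathcal G([c_1,c_2])\le hTe^{-(U_1-0.0005)/\theta}$. Also, $e^{-c/(h\theta)}\le he^{-1/\theta}$ in the limit (6). We obtain the rough bounds

$$hT\ge e^{(U_1-0.001)/\theta},\qquad G(X\le0.1)\le Te^{-(U_1-0.013)/\theta}.\tag{33}$$

The first follows from Eqs. (30) and (32). The second then follows from Eq. (31), since $U<0.011$ for $|X|\le0.1$.

### C. The occupation measure

Let $F(X)=G((-\infty,X])$. Since $f$ is increasing,

$$\hat QF(X)=F(X)-\mathbf 1_{X\ge1}+{\rm Prob}(X_N\le X),$$

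so that $|\hat QF-F|\le1$.

Fix a small $\eta>0$, and choose $\chi_\pm\ge0$ equal to $1\pm\eta(X-1)$ on $[0.1,1.1]$. Define

$$\hat Z=\sqrt{\pi\theta/k},\qquad v_\pm(X)=\frac1{\hat Z}\int_{-\infty}^X\chi_\pm\,e^{-A^{\rm u}/\theta}dY.$$

On $[0.1,1.1]$, we have $A^{\rm u}\le U_1-0.009$. Equations (28) and (33) thus give $\pm T(\hat Qv_\pm-v_\pm)\ge2$ on this interval. Consequently, the bounded functions

$$(1-\eta)Tv_+-F\qquad\text{and}\qquad F-(1+\eta)Tv_-$$

are subharmonic for $\hat Q$ on $(0.1,1.1)$.

For $X\ge1.1$, both are negative, because $v_\pm=1+o(1)$ and $F=T[1+o(1)]$ by Eq. (30). For $X\le0.1$, both are at most $Te^{-(U_1-0.013)/\theta}$. By optional stopping, this upper bound holds everywhere.

On $[1/5,4/5]$, where $U>0.03$, the bound is negligible compared with $Tv_\pm$. We evaluate $v_\pm$ by Laplace's method at the end point and then let $\eta\to0$. The result is

$$F(X)=\frac{T\theta}{\hat Z\,U'(X)}\,e^{-A^{\rm u}(X)/\theta}\,[1+o(1)]\qquad\text{uniformly on }[1/5,4/5].\tag{34}$$

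### D. The rate

Let $\beta(X)$ be a fixed smooth function supported in $[1/5,4/5]$. Integration by parts with Eq. (34) gives

$$\int\beta\,d\mathcal G=\frac{h\theta\,T}{2Z\hat Z}\int_{1/5}^{4/5}[\beta(X)+o(1)]\,e^{-S(aX)/\varepsilon}\,dX,$$

where $h\theta/(2Z\hat Z)=\Omega\,[1+o(1)]$.

The heteroclinic orbit of action $W_0$ cuts this interval into $O(1/h)$ cells of length $O(h)$. Let $\mathcal I_n=\int_n^{n+1}e^{-\Sigma/\varepsilon}ds$ be the integral over one cell in the time variable.

Both $\varphi^{\rm u}$ and $\varphi^{\rm s}$ map each cell onto the next. In the time variable, the first has derivative $1$. The second has derivative $1+O(\lambda^4)$, because $\varphi^{\rm u}-\varphi^{\rm s}=D/f'$. Equation (17) therefore gives

$$\mathcal I_{n+1}\le\mathcal I_n\le(1+C\lambda^4)\,\mathcal I_{n+1}\qquad\text{for every }\varepsilon>0.$$

Since $V$ is constant up to a factor $1+O(h)$ on each cell, the average of $e^{-S/\varepsilon}$ over any cell is $\mathcal I_0[1+o(1)]$. Hence $\int\beta\,d\mathcal G=T\Omega\,\mathcal I_0\,[\int\beta\,dX+o(1)]$.

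We insert this result into Eq. (32) with $[c_1,c_2]=[1/4,3/4]$ and $\beta=-\chi'$, bounding the $O(h)$ term by a smooth function. This gives

$$T\Omega\,\mathcal I_0\,[1+o(1)]=1-p_{\rm R}+o(1)+O(Te^{-c/(h\theta)}).$$

Now $\Omega\mathcal I_0=he^{-[U_1+o(1)]/\theta}$ with $U_1<2/3$. By Eq. (30), both $p_{\rm R}$ and the last term are $o(1+T\Omega\mathcal I_0)$. We conclude that $p_{\rm R}\to0$ and that

$$\boxed{\ \gamma=\Omega\int_0^1e^{-\Sigma(s)/\varepsilon}\,ds\ \,[1+o(1)]\ }\tag{35}$$

for every family (4), uniformly in the limit (6).

## VI. Results

### A. Three regimes of activated escape

For each small fixed $a$, Eq. (35) proves that $-\varepsilon\ln\gamma\to W_0$ as $\varepsilon\to0$. Thus $W_0$ is the activation barrier.

If $\Theta\neq0$, we use Eq. (26) and the identity

$$\int_0^1e^{-y\sin^2\pi s}\,ds=e^{-y/2}I_0(y/2).$$

The logarithm of this function has a bounded derivative with respect to $\ln y$. A relative error $o(1)$ in $y=\Delta W/\varepsilon$ thus causes a relative error $o(1)$ in the integral, however large $y$ is. This proves Eq. (1), which contains three regimes:

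$$\gamma\simeq\begin{cases}\Omega\,e^{-W^{\rm c}/\varepsilon},&\lambda^2W^{\rm c}\ll\varepsilon\ll W^{\rm c},\\[3pt]\Omega\,e^{-W_0/\varepsilon},&\Delta W\ll\varepsilon\lesssim\lambda^2W^{\rm c},\\[3pt]\Omega\,\sqrt{\varepsilon/(\pi\Delta W)}\;e^{-W_0/\varepsilon},&\varepsilon\ll\Delta W.\end{cases}\tag{36}$$

The first two lines hold even if $\Theta=0$. The continuous-time approximation has a vanishing relative error only in the first regime.

For any polynomial critical map, we use the limiting profiles described after Eq. (27), each of which has finitely many zeros. They show that $\gamma e^{W_0/\varepsilon}/\Omega$ tends to one if and only if $\Delta W/\varepsilon\to0$, and to zero if and only if $\Delta W/\varepsilon\to\infty$.

At each small fixed $a$, the function $\Sigma$ of such a map is analytic and nonconstant, so that

$$\lim_{\varepsilon\to0}\gamma\,e^{W_0/\varepsilon}=0.\tag{37}$$

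For these maps, a constant prefactor as in Ref. [7] thus describes the mean escape time only in an intermediate range, although this range extends to exponentially weak noise.

### B. Transcritical bifurcation

For the logistic map $f=\mu x(1-x)$, let $\Delta\mu=\mu-1$. On both sides of the bifurcation,

$$\lambda=-\ln(1-|\Delta\mu|),\qquad W_0=\frac{|\Delta\mu|^3}{3\mu^2}\Big[1-\frac{\Delta\mu^2}{30}+O(|\Delta\mu|^3)\Big].$$

### C. Tangent bifurcation

For the quadratic map $f=\mu+x-x^2$ with $\mu>0$,

$$\lambda=-\ln(1-2\sqrt\mu),\qquad W_0=\frac83\mu^{3/2}\Big[1-\frac{2\mu}{15}+O(\mu^{3/2})\Big].$$

The coefficient $8/3$ follows directly from Eq. (5). It corrects the value $4/3$ printed in the preprint of Ref. [2].

### D. Pitchfork bifurcation

For the cubic map $f=\mu x(1-x^2)$ with $\Delta\mu=\mu-1>0$,

$$\lambda=-\ln(1-2\Delta\mu),\qquad W_0=\frac{\Delta\mu^2}{2\mu}\Big[1-\frac{\Delta\mu^2}{12}+O(\Delta\mu^3)\Big].$$

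These three maps are polynomials, so Eqs. (2), (27), (35), and (37) hold for them unconditionally. Equations (2) and (35) also cover the exponential and Gaussian maps of Ref. [2]. We have not evaluated $\Theta$ for any of these five maps. For them, the Bessel form (1) remains conditional on $\Theta\neq0$.

## VII. Conclusions

We have determined the escape rate of analytic noisy maps throughout the activated regime near transcritical, tangent, and pitchfork bifurcations. The rate is the Kramers prefactor multiplied by an Arrhenius factor, averaged over the phase of the escape path relative to the discrete time steps.

The barrier scaling of Ref. [2] is the first of three noise scales, which are collected in Table I. Below the second, the continuous-time barrier no longer gives the rate. Below the third, a single heteroclinic orbit dominates and the Kramers prefactor fails as well. The rates in this last regime are far too small for direct simulation, so Eq. (37) does not conflict with the Monte Carlo comparisons of Ref. [7].

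**Table I.** Noise scales near the bifurcations. The last column is exact for $\Theta\neq0$ and is an upper bound in general.

| Bifurcation | $\lambda$ | Barrier $W_0$ | Correction $W^{\rm c}-W_0$ | Splitting $\Delta W$ |
|---|---|---|---|---|
| transcritical | $\lvert\Delta\mu\rvert$ | $\lvert\Delta\mu\rvert^3$ | $\lvert\Delta\mu\rvert^5$ | $e^{-2\pi^2/\lambda}$ |
| tangent | $\Delta\mu^{1/2}$ | $\Delta\mu^{3/2}$ | $\Delta\mu^{5/2}$ | $e^{-2\pi^2/\lambda}$ |
| pitchfork | $\Delta\mu$ | $\Delta\mu^2$ | $\Delta\mu^4$ | $e^{-2\pi^2/\lambda}$ |

The power laws distinguish the three bifurcations. In contrast, the exponent $2\pi^2/\lambda$ of the splitting and the Bessel crossover are common to all of them.
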